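\documentclass[preprint,nobibnotes,prd]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sinc}{sinc}
\begin{document}

\title{Non-Abelian Born-Infeld theory with the string spectrum to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A non-Abelian Born-Infeld Lagrangian is constructed that contains no
derivatives of the field strength and gives exactly the masses of the light
open strings stretched between D-branes with parallel magnetic fields. This
holds in any dimension and for fields of any strength. Such a Lagrangian was
known only through order $F^{6}$. Versions free of square roots reach any
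prescribed order, and we show that none reaches all orders. For oblique fields
we prove that derivative terms cannot be avoided at order $F^{6}$.
\end{abstract}
\maketitle

In 1935 Schr\"{o}dinger \cite{schrodinger} found that the electrodynamics of
Born and Infeld \cite{borninfeld} can be encoded in a quotient of two
invariants of a complex field. Obreg\'{o}n \cite{obregon} carried this form
over to non-Abelian fields by taking a color trace in the numerator and in the
denominator, with the dynamics of $N$ coincident D-branes in mind. He left two
tasks open: to express the theory through the ordinary field strength, and to
compare it with string theory.

\bigskip

The standard comparison is due to Hashimoto and Taylor \cite{ht}. We set
$2\pi\alpha'=1$ and place constant magnetic fields $F$ and $F'$ on two of the
branes. The fields are called \emph{parallel} if they are block diagonal in the
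same orthogonal planes, with entries $f_k$ and $f'_k$ in plane $k$, and
\emph{oblique} otherwise. Among the bosonic states of a superstring joining the
two branes, those that descend from the massless vector have \cite{acny}
\begin{equation}
M^{2}=\sum_k(2m_k+1)|\epsilon_k|+2s|\epsilon_l|,\qquad m_k=0,1,2,\dots,
\label{mass}
\end{equation}
where $s=\pm1$ for a polarization in plane $l$ and $s=0$ for the remaining
ones. For parallel fields
\begin{equation}
\epsilon_k=\arctan f_k-\arctan f'_k. \label{eps}
\end{equation}
In general $e^{\pm2\ii\epsilon_k}$ are the eigenvalues of $R'^{-1}R$, with
$R=(1+F)(1-F)^{-1}$ \cite{bt}. The off-diagonal fluctuations of Yang-Mills
theory obey (\ref{mass}) with $\epsilon_k$ replaced by the skew eigenvalues of
$F-F'$ \cite{ym}. A non-Abelian Born-Infeld theory should turn these into the
angles $\epsilon_k$.

Tseytlin's symmetrized trace \cite{tseytlin} does so through order $F^{4}$ in
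the Lagrangian and fails at order $F^{6}$ \cite{ht,dst}. After work of Bain
\cite{bain}, Sevrin, Troost and Troost \cite{stt} repaired the $F^{6}$ terms
for parallel fields, using field strengths only. They required the fluctuations
to obey a rescaled Yang-Mills action, and we adopt their criterion. When
derivatives are admitted, the action of Koerber and Sevrin \cite{ks} passes the
test through order $\alpha'^{4}$ \cite{sw}. Very recently Jejjala
\cite{jejjala} obtained from the disk amplitudes a formal series in field
strengths and their derivatives to all orders in $\alpha'$, and checked the
masses for parallel fields at order $\alpha'^{5}$. As far as we know, it has
remained open whether the program of \cite{stt} can be continued beyond
$F^{6}$, whether it can be summed, and whether it extends to oblique fields.

\bigskip

Here we answer these three questions. Let
$\F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-\ii[A_\mu,A_\nu]$ be the
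Hermitian $U(N)$ field strength, let the Lagrangian be $-\U(\F)$, and put
$w(F)=\sqrt{\det(1+F)}$ for an ordinary two-form, regarded as a matrix
$F^{\mu}{}_{\nu}$. The metric is mostly plus. Color and Lorentz traces are
written $\Tr$ and $\tr$. Our main result is the following.

(A) \textit{In every dimension there is a real, Lorentz invariant, single-trace
function $\U(\F)$, given by one formula for all $N$. It is analytic at $\F=0$
and smooth on an open set that contains all purely magnetic fields. On
commuting fields it is a sum of $N$ Born-Infeld terms, and in general
$\U=\STr w+O(\F^{6})$. For parallel magnetic fields of any strength, the
off-diagonal fluctuations obey exactly the quadratic Yang-Mills action in a
constant metric with a positive coupling, and their masses are given by
(\ref{mass}) and (\ref{eps}).}

Two further results show how far (A) can be pushed.

(B) \textit{For every finite order there is a Lagrangian, rational in $\F$ and
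in one auxiliary matrix, that is exactly Born-Infeld theory on commuting fields
and reproduces (\ref{mass}) and (\ref{eps}) to that order. No theory with
algebraic constitutive equations reproduces them to all orders.}

(C) \textit{In five or more dimensions, let $\U=\STr w+O(\F^{5})$ be a gauge
invariant power series in $\F$ alone that is a sum of Born-Infeld terms on
commuting fields. Then, for some oblique fields, its values of $M^{2}$ differ
from (\ref{mass}) at or before fifth order in the fields, which is the order
governed by the $\F^{6}$ terms.}

\bigskip

We first solve the model of \cite{obregon} and see where it falls short. We
then set up the fluctuation problem for a general Lagrangian and construct the
theory (A). Statements (B) and (C) are proved afterwards, and some comments
close the paper.

Schr\"{o}dinger's variables are $\mathbf{\Omega}=\mathbf{B}-\ii\mathbf{D}$ and
$\mathbf{\Sigma}=\mathbf{E}+\ii\mathbf{H}$. His Lagrangian and his condition of
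conjugateness read
\begin{equation}
\mathcal{L}=\frac{\mathbf{\Omega}^{2}-\mathbf{\Sigma}^{2}}
{\mathbf{\Omega}\cdot\mathbf{\Sigma}},\qquad
\mathbf{\Omega}^{\ast}=\frac{\partial\mathcal{L}}{\partial\mathbf{\Sigma}},
\qquad
\mathbf{\Sigma}^{\ast}=\frac{\partial\mathcal{L}}{\partial\mathbf{\Omega}}.
\label{conj}
\end{equation}
For $\mathbf{\Omega}\cdot\mathbf{\Sigma}\neq0$, and on the branch containing
weak Maxwell fields, (\ref{conj}) is equivalent \cite{schrodinger} to
$\mathbf{H}=\partial L/\partial\mathbf{B}$ and
$\mathbf{D}=-\partial L/\partial\mathbf{E}$, where
\begin{equation}
L=\sqrt{1+\mathbf{B}^{2}-\mathbf{E}^{2}-(\mathbf{E}\cdot\mathbf{B})^{2}}-1.
\label{ord}
\end{equation}
The model of \cite{obregon} is (\ref{conj}) with a color index on each of the
four vectors, summed in every scalar product.

Now (\ref{conj}) makes $\mathbf{\Omega}^{\ast}$ and $\mathbf{\Sigma}^{\ast}$
linear combinations of $\mathbf{\Omega}$ and $\mathbf{\Sigma}$. The four real
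vectors therefore lie in one plane, however many components they have. The
constitutive equations of (\ref{ord}) also force them into a plane. Both sets
of equations use only scalar products, and any plane embeds isometrically in
$\mathbb{R}^{3}$, so Schr\"{o}dinger's equivalence holds unchanged. The model
is thus (\ref{ord}) with the color sums under the root, which is the Lagrangian
studied by Gal'tsov and Kerner \cite{gk}. An off-diagonal fluctuation of a
diagonal magnetic background changes neither invariant at first order. Its
quadratic action is then a constant multiple of the Yang-Mills one, and the
model fails the test already at order $F^{4}$.

\bigskip

Consider next any gauge invariant $\U$ that reduces to $\sum_a w(F^{a})$ when
$\F=\mathrm{diag}(F^{1},\dots,F^{N})$. Constant diagonal fields solve the field
equations. The unbroken $U(1)^{N}$ decouples the pairs $a<b$ at quadratic
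order, so we fix one pair and write
\[
F=F^{a},\quad F'=F^{b},\quad \Delta=F-F',\quad W=(\delta A)_{ab},\quad
\psi_{\mu\nu}=D_\mu W_\nu-D_\nu W_\mu ,
\]
with $[D_\mu,D_\nu]=-\ii\Delta_{\mu\nu}$. Capital indices stand for pairs
$\mu<\nu$. The quadratic part of $\U$ is
\begin{equation}
S_H=H^{AB}\bar\psi_A\psi_B-\ii V^{A}(W\wedge\bar W)_A ,\qquad
V=P(F)-P(F'),\quad P^{A}=\frac{\partial w}{\partial F_A}, \label{SH}
\end{equation}
where the Hermitian matrix $H$ is the off-diagonal Hessian of $\U$. A constant
color rotation generates off-diagonal entries in $\F$ and in
$\partial\U/\partial\F$ that are the same multiple of $\Delta$ and of $V$.
Hence
\begin{equation}
V^{A}=H^{AB}\Delta_B , \label{ward}
\end{equation}
and $S_H$ is determined linearly by $H$.

If $H^{AB}\bar\psi_A\psi_B=Y\cdot(\bar\psi\wedge\psi)$ for a constant totally
antisymmetric tensor $Y$, then $S_H=Y\cdot d(\bar W\wedge\psi)$ is a total
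derivative (compare \cite{dst,stt}). We write $\simeq$ for equality up to such
four-form terms. A real symmetric $H$ is fixed by its quadratic form
$H(\psi)=H^{AB}\psi_A\psi_B$. For antisymmetric matrices $a,b$ the contraction
of $a\wedge b$ with $\psi\wedge\psi$ gives
\begin{equation}
\tr(a\psi)\tr(b\psi)\simeq2\tr(a\psi b\psi). \label{pf}
\end{equation}

The symmetrized function of the matrices $\F_A$ is
$\phi(\F)=\int dk\,\hat\phi(k)e^{\ii k\cdot\F}$, where
$\phi(F)=\int dk\,\hat\phi(k)e^{\ii k\cdot F}$. It depends only on the values
of $\phi$ near the convex hull of the two-forms $z^{\dagger}\F z$, $|z|=1$
\cite{anderson}. A cutoff therefore defines it whenever $\phi$ is smooth there.
It is smooth in $\F$, and analytic at $\F=0$ if $\phi$ is analytic at $0$. For
a magnetic $\F$ the hull consists of magnetic fields.

Expanding the exponential to second order shows that $\STr w=\Tr w(\F)$ has the
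Hessian $\langle\partial^{2}w\rangle$, as in \cite{dst}. Here the brackets
denote the average over $F'+t\Delta$, $0\le t\le1$. Put $\gamma=(1-F^{2})^{-1}$
and $\vartheta=-F\gamma$, the symmetric and antisymmetric parts of
$(1+F)^{-1}$. Differentiating $\log w=\frac12\tr\log(1+F)$ twice and using
(\ref{pf}), we get
\begin{align}
H_{\rm STr}(\psi)&=\Big\langle w\Big[-\tfrac12\tr(\gamma\psi\gamma\psi)
+\tfrac14(\tr\vartheta\psi)^{2}-\tfrac12\tr(\vartheta\psi\vartheta\psi)\Big]
\Big\rangle\nonumber\\
&\simeq-\tfrac12\big\langle w\tr(\gamma\psi\gamma\psi)\big\rangle .
\label{HSTr}
\end{align}

\bigskip

We now come to our proposal. With $C_{AB}=\ii[\F_A,\F_B]$, it is
\begin{equation}
\U=\Tr w(\F)+\frac12\,\mathrm{Re}\int dk\,dk'\,\hat K^{AB,CD}(k,k')
\Tr\big(C_{AB}\,e^{\ii k\cdot\F}\,C_{CD}\,e^{\ii k'\cdot\F}\big). \label{U}
\end{equation}
The kernel $K(F,F')$ will be real, Lorentz covariant, and analytic near every
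pair of magnetic fields. It will be symmetric under $AB\leftrightarrow CD$ and
under $F\leftrightarrow F'$. The new term vanishes on commuting fields. To
first order $(C_{AB})_{ab}=\ii c_{AB}$, so that
\begin{equation}
H(\psi)=H_{\rm STr}(\psi)+K^{AB,CD}(F,F')\,c_{AB}c_{CD},\qquad
c_{AB}=\Delta_A\psi_B-\psi_A\Delta_B . \label{HK}
\end{equation}
The difficulty is to obtain the right $H$ from a kernel that has no poles where
some of the field differences vanish or two planes become degenerate.

It is enough to work in dimension $2n\ge4$, since other dimensions follow by
restricting $\F$ to a subspace. For parallel fields spacetime splits into $n$
planes, and the one containing the time carries no field. The identities below
are algebraic in $\psi$, so we complexify and treat all planes alike, with
arbitrary real $x_k=(f_k,f'_k)$. We choose null eigenvectors with labels
$i=\pm1,\dots,\pm n$ and projectors $\Pi_i$, such that
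\[
F=\ii\sum_i f_i\Pi_i,\qquad F'=\ii\sum_i f'_i\Pi_i,\qquad x_{-i}=-x_i .
\]
We abbreviate $\Delta_i=f_i-f'_i$, $\bar f_i=(f_i+f'_i)/2$,
$w_i=(1+f_i^{2})^{1/2}$ and $\gamma_i=w_i^{-2}$.

Let $\ii\chi_{ij}$ be the matrix elements of $\psi$ in this basis. They satisfy
$\chi_{ij}=-\chi_{-j,-i}$, and we put $\chi_i=\chi_{ii}$. To an array
$\phi_{ij}$ we attach the quadratic form
\[
[\phi]=\frac12\sum_{i,j}\phi_{ij}\chi_{ij}\chi_{ji}.
\]
We may always take $\phi_{ij}=\phi_{ji}=\phi_{-i,-j}$. Let $e_k$ be the
two-form with $\chi_k=-\chi_{-k}=1$ and no other entries. Then
$[\phi](e_k)=\phi_{kk}$, while four-form terms vanish on $e_k$. Equation
(\ref{pf}) with $a=\Pi_i-\Pi_{-i}$ and $b=\Pi_j-\Pi_{-j}$ becomes
\begin{equation}
\chi_i\chi_j\simeq\chi_{ij}\chi_{ji}-\chi_{i,-j}\chi_{-j,i}. \label{pf2}
\end{equation}

In this notation $H_{\rm STr}\simeq[\langle w\gamma_i\gamma_j\rangle]$. What we
want is
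\begin{equation}
H\simeq[Zg_ig_j],\qquad g_i=\langle\gamma_i\rangle=\frac{\epsilon_i}{\Delta_i}>0,
\label{target}
\end{equation}
with some $Z>0$. For this $H$, (\ref{SH}) is the quadratic Yang-Mills action
with inverse metric $g_k$ in plane $k$, and $g_k=1$ in the directions without
field. In an orthonormal frame the background is $g_k\Delta_k=\epsilon_k$, so
the masses are exactly (\ref{mass}). We must therefore solve
\begin{equation}
K^{AB,CD}c_{AB}c_{CD}\simeq[h],\qquad
h_{ij}=Zg_ig_j-\langle w\gamma_i\gamma_j\rangle . \label{goal}
\end{equation}

\bigskip

The choice of $Z$ rests on an identity of the Born-Infeld function. Take two
planes, so that $w=w_1w_2$. From $1+f_1f'_1=w_1w'_1\cos\epsilon_1$ one finds
\[
\Delta_1\frac{\partial w}{\partial f_1}\Big|_{F}=w_1w_2-w'_1w_2\cos\epsilon_1,
\qquad
\Delta_1\frac{\partial w}{\partial f_1}\Big|_{F'}=w_1w'_2\cos\epsilon_1-w'_1w'_2 ,
\]
and likewise with $1\leftrightarrow2$. Along the segment from $F'$ to $F$, the
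$t$-derivative of
$\Delta_1\partial w/\partial f_1-\Delta_2\partial w/\partial f_2$ is
$w(\Delta_1^{2}\gamma_1^{2}-\Delta_2^{2}\gamma_2^{2})$, because the mixed
derivatives cancel. Integration gives
\begin{equation}
\big\langle w(\Delta_1^{2}\gamma_1^{2}-\Delta_2^{2}\gamma_2^{2})\big\rangle
=(w_1w'_2+w'_1w_2)(\cos\epsilon_2-\cos\epsilon_1). \label{key}
\end{equation}
The right-hand side is divisible by $\epsilon_1^{2}-\epsilon_2^{2}$, which is
how the string angles enter the Abelian Lagrangian. With $\sinc y=\sin y/y$, we
define the quotient and its one-plane limit by
\begin{equation}
Z_{kl}=\frac{w_kw'_l+w'_kw_l}{2}\,\sinc\frac{\epsilon_k+\epsilon_l}{2}\,
\sinc\frac{\epsilon_k-\epsilon_l}{2},\qquad
Z_k=\frac{w_k+w'_k}{2}\,\sinc^{2}\frac{\epsilon_k}{2},
\end{equation}
and we set
\begin{equation}
Z=\prod_{k=1}^{n}Z_k\prod_{1\le k<l\le n}\frac{Z_{kl}}{Z_kZ_l}. \label{Z}
\end{equation}
Since $|\epsilon_k|<\pi$, all factors are positive and analytic for all real
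fields.

If $\Delta_l=0$, then $Z_l=w_l$ and $Z_{kl}=Z_kZ_l$. When only $\Delta_k$ and
$\Delta_l$ are nonzero, $Z$ therefore equals $Z_{kl}\prod_{j\neq k,l}w_j$, and
(\ref{key}) says that
\begin{equation}
\Delta_k^{2}h_{kk}=\Delta_l^{2}h_{ll}\qquad
\text{if $\Delta_j=0$ in all other planes}. \label{two}
\end{equation}
Moreover $h$ vanishes at $\Delta=0$ and is symmetric under
$F\leftrightarrow F'$, so $h=O(\Delta^{2})$ at fixed $\bar f$. Finally, up to
terms of fourth order, $Z=1+\frac12\sum_{k>0}\langle f_k^{2}\rangle$ and
$g_i=1-\langle f_i^{2}\rangle$. Thus $h$ starts at fourth order in the fields.

\bigskip

To solve (\ref{goal}) we need to know which expressions in the eigenbasis come
from a regular covariant kernel. Call an array \emph{admissible} if it has the
form
\begin{equation}
\phi_{i_1\dots i_r}=\sum_{l_1,\dots,l_s}
\Phi(x_{i_1},\dots,x_{i_r},x_{l_1},\dots,x_{l_s}), \label{adm}
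\end{equation}
with $\Phi$ analytic for all real arguments and the sums unrestricted. Sums and
products of such arrays are admissible, since idle labels can be added to
(\ref{adm}). So are the results of reversing, identifying or summing labels.

Suppose an analytic function is given only for labels $i_1,\dots,i_r$ in
distinct planes, and is invariant under permutations and sign changes of the
remaining $x_k$. Then it has an admissible extension. Indeed, it is its own
average over labels $l_1,\dots,l_{n-r}$ that run through the remaining planes.
The restrictions on these sums are removed one at a time, from the innermost
outwards, by writing each as a full sum minus the excluded terms. The case
$r=0$, with $x_i$ and $x_j$ carried along as parameters, shows that $h_{ij}$ is
admissible.

Up to a sign, $c$ has the components
\begin{equation}
c_{ij,kl}=\Delta_i\delta_{ij}\chi_{kl}-\chi_{ij}\Delta_k\delta_{kl}. \label{c}
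\end{equation}
Call a quadratic form \emph{realizable} if it is a finite sum of complete
contractions of two $c$'s, each row index being joined to one column index,
weighted by admissible arrays. \textit{Every realizable form comes from a
covariant kernel that is analytic near all pairs of magnetic fields.} To see
this, define for arbitrary $F$ and $F'$
\[
\rho(z,z')=(z+\ii F)^{-1}(z'+\ii F')^{-1}.
\]
For parallel fields this is $\sum_i\Pi_i/[(z-f_i)(z'-f'_i)]$. Replace each sum
over a label by $(2\pi\ii)^{-2}\oint dz\oint dz'$, on small circles around the
eigenvalues of $-\ii F$ and $-\ii F'$, and replace the corresponding argument
of $\Phi$ by $(z,z')$. Insert $\rho$ in the contraction that carries the label,
or a factor $\tr\rho$ if the label occurs only in $\Phi$. The result is
covariant, and by Cauchy's formula it equals the given form on parallel fields.
It is analytic wherever the eigenvalues stay in the complex neighborhood of the
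real domain to which $\Phi$ extends. For magnetic fields, parallel or not, they
are real.

\bigskip

We now show that $[h]$ is realizable up to four-forms. The first step is to
match its diagonal. For $j>0$ let $E_j$ be the operation of setting
$\Delta_j=0$ at fixed $\bar f_j$. For a set $J$ of planes not containing $k$,
put
\[
h_k^{J}=\prod_{j\in J}(1-E_j)\prod_{j\notin J\cup\{k\}}E_j\;h_{kk}.
\]
Then $h_{kk}=\sum_Jh_k^{J}$, and $h_k^{J}$ is divisible by
$\prod_{j\in J}\Delta_j$. Setting $\Delta_l=0$ in (\ref{two}) gives
$h_k^{\emptyset}=0$, after which (\ref{two}) reads
$\Delta_k^{2}h_k^{\{l\}}=\Delta_l^{2}h_l^{\{k\}}$. For distinct planes the
functions
\begin{equation}
\sigma_{kl}=\frac{h_k^{\{l\}}}{\Delta_l^{2}}=\sigma_{lk},\qquad
\tau_{kjl}=\sum_{J\ni j,l}\frac{h_k^{J}}{|J|(|J|-1)\Delta_j\Delta_l}
\end{equation}
are therefore analytic, and
\begin{equation}
h_{kk}={\sum_{l}}'\sigma_{kl}\Delta_l^{2}
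+{\sum_{j,l}}'\tau_{kjl}\Delta_j\Delta_l . \label{diag}
\end{equation}
A prime on a sum means that all labels are positive and distinct.

We extend $\sigma$ and $\tau$ admissibly to all labels. By averaging over signs
we preserve their parities: $\sigma$ is even in each label, and $\tau$ is even
in the first and odd in each of the other two. Consider the realizable form
\begin{equation}
Q=\frac18\sum_{i,j,k,l}\tau_{ikl}\,c_{ij,kk}\,c_{ji,ll}
+\frac14\sum_{i,j,k,l}\Big(\frac12\sigma_{ik}-\tau_{ikk}\Big)
c_{ij,kl}\,c_{ji,lk}. \label{Q}
\end{equation}
For diagonal $\chi$ we have $c_{ij,kl}=\delta_{ij}\delta_{kl}d_{ik}$, where
$d_{ik}=\Delta_i\chi_k-\chi_i\Delta_k$ is odd in each label and vanishes for
$k=\pm i$. In that case
\[
Q={\sum_{i,k,l}}'\tau_{ikl}d_{ik}d_{il}
+\frac12{\sum_{i,k}}'\sigma_{ik}d_{ik}^{2},
\]
and (\ref{diag}) gives $Q(e_k)=h_{kk}$. For general $\chi$, inserting (\ref{c})
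in (\ref{Q}) produces only terms $\chi_{ij}\chi_{ji}$ and $\chi_i\chi_j$, with
admissible coefficients that contain two factors of $\Delta$. By (\ref{pf2}),
\begin{equation}
[h]\simeq Q+[r],\qquad r_{ij}=r_{ji},\quad r_{ii}=0,\quad r=O(\Delta^{2}),
\label{rem}
\end{equation}
with $r$ admissible.

The second step is to realize $[r]$. Represent $r_{ij}$ as in (\ref{adm}) by a
function $\Phi(x,y,\dots)$. By (\ref{rem}), none of the following operations
changes $r$. First symmetrize $\Phi$ in $x$ and $y$. Then subtract
$\frac12\Phi(x,x,\dots)+\frac12\Phi(y,y,\dots)$. Then subtract the Taylor terms
of total degree zero and one in the $\Delta$'s of all its arguments. Each
operation preserves the properties gained before it.

Regard the arguments of $\Phi$ as independent, and trade $x_i$ for
\[
\alpha=\Delta_i-\Delta_j,\qquad\beta=\bar f_i-\bar f_j .
\]
Being symmetric and zero on the diagonal, $\Phi$ vanishes to second order at
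$\alpha=\beta=0$. It also vanishes to second order at
$\alpha=\Delta_j=\Delta_{l_1}=\dots=\Delta_{l_s}=0$. Write
$\Phi=\Phi_0+\alpha\Phi_1+\alpha^{2}\Phi_2$, with $\Phi_0$ and $\Phi_1$
independent of $\alpha$. Then $\Phi_0/\beta^{2}$ and $\Phi_1/\beta$ are
analytic, and they vanish to second and first order, respectively, in
$(\Delta_j,\Delta_{l_1},\dots,\Delta_{l_s})$. Taylor's formula with integral
remainder yields
\begin{equation}
\Phi=\sum_{\xi,\xi'}\Phi_{\xi\xi'}\,\xi\,\xi',\qquad
\xi,\xi'\in\{\alpha,\ \beta\Delta_j,\ \beta\Delta_{l_1},\dots,
\beta\Delta_{l_s}\}, \label{xi}
\end{equation}
with coefficients analytic for all real arguments.

These factors are just the ones that a commutator supplies. From (\ref{c}) and
$\beta\delta_{ij}=0$,
\begin{align*}
\alpha\chi_{ij}&=\sum_kc_{ik,kj}, &
\alpha\chi_{ji}&=-\sum_kc_{jk,ki},\\
\beta\Delta_j\chi_{ij}&=\sum_k(\bar f_k-\bar f_i)c_{ik,kj}, &
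\beta\Delta_j\chi_{ji}&=\sum_k(\bar f_i-\bar f_k)c_{jk,ki},\\
\beta\Delta_l\chi_{ij}&=-\beta c_{ij,ll}, &
\beta\Delta_l\chi_{ji}&=-\beta c_{ji,ll}.
\end{align*}
An entry of the left column times an entry of the right column is a contraction
of the allowed kind, unless the same label $l$ occurs in both. For that case we
use
\[
\beta^{2}\Delta_l^{2}\chi_{ij}\chi_{ji}=\beta^{2}\sum_kc_{ij,lk}\,c_{ji,kl}.
\]
So every term of (\ref{xi}) contributes a realizable form to $[r]$, and
(\ref{goal}) has a solution $K$.

Since $[h]$ is real on real two-forms and symmetric under
$F\leftrightarrow F'$, we may take the real part of $K$ and symmetrize it as
required. Since $h$ starts at fourth order, the Taylor terms of $K$ of degree
zero and one contribute only four-forms to (\ref{goal}), and we delete them.
The second term of (\ref{U}) is then $O(\F^{6})$. This completes the proof of
(A).

Two special cases can be compared with \cite{dst}. For one plane, with
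$\theta=\arctan f$, the coefficients of the electric and magnetic fluctuations
are
\[
Zg=\frac{\sin\theta-\sin\theta'}{\theta-\theta'},\qquad
Zg^{2}=\frac{\sin\theta-\sin\theta'}{f-f'}.
\]
The second agrees with the symmetrized trace. The first replaces its value
$(\mathrm{arsinh}\,f-\mathrm{arsinh}\,f')/(f-f')$, which caused the
discrepancy. For the self-dual background $f_1=f_2=-f'_1=-f'_2=f$, Eq.
(\ref{Z}) gives $Zg=1$ and $Zg^{2}=(\arctan f)/f$. These are the coefficients
found in \cite{dst}, in a case where the symmetrized trace is already exact.

\bigskip

We can now return to the aim of \cite{obregon}, a theory without the square
root. Auxiliary fields are a familiar way to remove it \cite{aux}. Let
$\mathcal{D}$ be the symmetrized polynomial $\det(1+\F)$, a Hermitian color
matrix. Let $p_q(\F)$ be the Taylor polynomial of degree $q$ of
$\U-\Tr\mathcal{D}^{1/2}$, with $\U$ from (\ref{U}). This difference vanishes
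on the cone of commuting fields, and hence so does $p_q$. With a Hermitian
auxiliary matrix $X$, define
\begin{equation}
\U_q=\tfrac12\Tr\big(X+X^{-1}\mathcal{D}\big)+p_q(\F). \label{rat}
\end{equation}
The equation of $X$ is $X^{2}=\mathcal{D}$. On its positive solution, $\U_q$ is
exactly Born-Infeld theory for commuting fields and equals $\U+O(\F^{q+1})$ in
general. It thus gives the string values of $M^{2}$ for parallel fields through
order $q-1$, with $q$ as large as we wish.

Suppose, on the other hand, that a Lorentz and gauge invariant $\U$, analytic
at zero and starting with the Yang-Mills term, has $\partial\U/\partial\F$
algebraic in $\F$. This covers rational Lagrangians with finitely many
auxiliary fields. It also covers all constitutive equations determined by a
rational condition of conjugateness. For a background in one plane, $H$ is then
algebraic in $f$ and $f'$. The guiding center drops out of the fluctuation
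equations, and rotational invariance splits them into finite systems, one for
each value of Landau number plus spin. Their entries are polynomial in the
frequency, in $H$ and in $|f-f'|^{1/2}$. Every $M^{2}$ is therefore algebraic
in $f$ and $f'$, whereas (\ref{eps}) is not. This proves (B).

\bigskip

It remains to treat oblique fields. Let $\U$ be as in (C), and let $F$ and $F'$
lie in four spatial directions. Suppose that (\ref{mass}) holds through fifth
order for all such fields. We shall compute one quantity $\zeta$ in two ways
and reach a contradiction. Let $F$ and $F'$ depend analytically on a small
parameter $\lambda$ and vanish at $\lambda=0$, with $\epsilon_1$ and
$\epsilon_2$ of order $\lambda$ and with an irrational limiting ratio.

By (\ref{HSTr}), $H$ is a sum of three terms: $\langle w\rangle$ times the
Yang-Mills form of the inverse metric $\langle\gamma\rangle$, a spatial
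four-form of order $\lambda^{2}$, and a remainder $H_1=O(\lambda^{3})$. The
assumed spectrum forces the skew eigenvalues of $\Delta$ in this metric to be
$\epsilon_k(1+O(\lambda^{3}))$. We rescale the metric in the two eigenplanes so
that they are exactly $\epsilon_k>0$, absorb the change in $H_1$, and use an
adapted orthonormal frame. The unperturbed masses are now (\ref{mass}).
Second-order effects of $H_1$ are of relative order $\lambda^{6}$. By
degenerate perturbation theory, the action $\int S_{H_1}$ must then vanish,
through relative order $\lambda^{4}$, on every unperturbed mode of positive
frequency.

Let $\varphi$ be a normalized scalar Landau state with energies
$\nu_k=(2m_k+1)\epsilon_k$ in the two planes and frequency
$\omega=(\nu_1+\nu_2)^{1/2}$. Consider the field whose only components are
\[
W_1=\Big(D_2-\frac{\ii\epsilon_1}{\nu_1}D_1\Big)\varphi,\qquad
W_2=-\Big(D_1+\frac{\ii\epsilon_1}{\nu_1}D_2\Big)\varphi .
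\]
It is divergence free, and its circular components are multiples of those of
the pure gauge field $D_\mu\varphi$. It is therefore a Yang-Mills mode. With
$\kappa=\nu_1-\epsilon_1^{2}/\nu_1$, the component $\psi_{12}$ has squared norm
$\kappa^{2}$. The four mixed spatial components together have squared norm
$\nu_2\kappa$, and the two electric ones have $\omega^{2}\kappa$. In a circular
basis these seven components lie in the distinct Landau levels $(m_1,m_2)$,
$(m_1\pm1,m_2\pm1)$ and $(m_1\pm1,m_2)$. Only diagonal entries of $H_1$
contribute, and for large $m_1,m_2$ the weights within each group become equal.

Let $\mathsf{B}_1=H^{12,12}$, let $\mathsf{X}$ be the mean of the four mixed
spatial diagonal entries of $H$, and let $-\mathsf{E}_1$ be the mean of
$H^{01,01}$ and $H^{02,02}$. Define $\mathsf{B}_2$ and $\mathsf{E}_2$
similarly. The part of $\int S_{H_1}$ that grows quadratically with $m_1,m_2$
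is
\[
\nu_1^{2}\mathsf{B}_1+\nu_1\nu_2\mathsf{X}-\nu_1(\nu_1+\nu_2)\mathsf{E}_1 .
\]
The Yang-Mills and four-form parts of $H$ drop out of this combination, and the
$V$ term of (\ref{SH}) grows only linearly. Together with the same argument for
the second plane, this gives
\begin{equation}
\mathsf{B}_1=\mathsf{B}_2=\mathsf{X}=\mathsf{E}_1=\mathsf{E}_2\equiv\zeta
\qquad\text{up to }O(\lambda^{5}). \label{five}
\end{equation}

Let $\mathcal{E}^{ij}=-H^{0i,0j}$ and $\mathcal{B}$ be the $4\times4$ electric
and $6\times6$ magnetic blocks of $H$, and let $\Lambda^{2}\mathcal{E}$ be the
form that $\mathcal{E}$ induces on two-forms. By (\ref{five}), each block is
$\zeta$ times the identity plus a traceless part, up to $O(\lambda^{5})$. The
traceless parts are $O(\lambda^{3})$ and $O(\lambda^{2})$, respectively. Hence
\begin{equation}
\frac{6}{\zeta}=\tr\big[(\Lambda^{2}\mathcal{E})^{-1}\mathcal{B}\big]
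+O(\lambda^{5}). \label{zeta1}
\end{equation}
This trace does not depend on the spatial frame, so it is a power series in the
components of $F$ and $F'$. Through fourth order, then, $\zeta$ is a
polynomial in them.

For the second computation we use another frame independent quantity,
\[
\Gamma=(\Delta_AV^{A})^{2}-4\Pf\Delta\,\Pf V .
\]
In the adapted frame, (\ref{ward}) shows that the mixed components of $V$ are
$O(\lambda^{4})$. Since $V$ is real and $H$ is Hermitian, it also gives
$\epsilon_1V^{12}-\epsilon_2V^{34}
=\mathsf{B}_1\epsilon_1^{2}-\mathsf{B}_2\epsilon_2^{2}$. Now $\Gamma$ is the
square of this expression up to $O(\lambda^{10})$, so
\begin{equation}
\zeta^{2}=\frac{\Gamma}{(\epsilon_1^{2}-\epsilon_2^{2})^{2}}+O(\lambda^{5}).
\label{zeta2}
\end{equation}
The right-hand side involves only the Abelian theory and the string angles.

To evaluate it, split $F$ into self-dual and anti-self-dual three-vectors
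$\mathbf{F}_\pm$, normalized by
$\sum_AF_A^{2}=2(\mathbf{F}_+^{2}+\mathbf{F}_-^{2})$ and
$\Pf F=\mathbf{F}_+^{2}-\mathbf{F}_-^{2}$. Then
$w^{2}=(1\mp\Pf F)^{2}+4\mathbf{F}_\pm^{2}$. As in \cite{bt}, the rotation $R$
is represented by two unit quaternions, whose Euclidean scalar products give
the angles $\epsilon_\pm=\epsilon_1\pm\epsilon_2$ for a suitable orientation of
the planes:
\[
q_\pm=(u_\pm,\mathbf{v}_\pm)=\frac{(1\mp\Pf F,\ 2\mathbf{F}_\pm)}{w},\qquad
\cos\epsilon_\pm=q_\pm\cdot q'_\pm .
\]
It follows that $\mathbf{F}_\pm=\mathbf{v}_\pm/(u_++u_-)$ and, by
differentiating $w$, that $\mathbf{P}_\pm=u_\mp\mathbf{F}_\pm$.

Fix a unit vector $\mathbf{n}$ and choose
\[
q_+=(u,\mathbf{s}),\quad q'_+=(u',\mathbf{s}'),\quad
q_-=(\cos b,\ \mathbf{n}\sin b),\quad q'_-=(\cos b,\ -\mathbf{n}\sin b).
\]
Here $u=(1-\mathbf{s}^{2})^{1/2}$, $u'=(1-\mathbf{s}'^{2})^{1/2}$, and the
parameters $\mathbf{s},\mathbf{s}',b$ are proportional to $\lambda$. With
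$\ell=u+\cos b$ and $\ell'=u'+\cos b$ we find
\[
\mathbf{\Delta}_+=\frac{\mathbf{s}}{\ell}-\frac{\mathbf{s}'}{\ell'},\qquad
\mathbf{\Delta}_-=\Big(\frac1\ell+\frac1{\ell'}\Big)\mathbf{n}\sin b,\qquad
\mathbf{V}_\pm=t_\pm\mathbf{\Delta}_\pm ,
\]
where $t_+=\cos b$ and $t_++t_-=2(1/\ell+1/\ell')^{-1}$. Consequently
\[
\Gamma=4(t_++t_-)^{2}\mathbf{\Delta}_+^{2}\mathbf{\Delta}_-^{2}
=16\,\mathbf{\Delta}_+^{2}\sin^{2}b .
\]
Using $\mathbf{s}\cdot\mathbf{s}'=\cos\epsilon_+-uu'$ and
$\epsilon_-^{2}=4b^{2}$, we arrive at the exact formula
\begin{equation}
\frac{\Gamma}{(\epsilon_1^{2}-\epsilon_2^{2})^{2}}
=4\sinc^{2}b\left[\frac{2(1-\cos\epsilon_+)}{\ell\ell'\,\epsilon_+^{2}}
+\frac{(u-u')^{2}\sin^{2}b}{\ell^{2}\ell'^{2}\,\epsilon_+^{2}}\right].
\end{equation}
The first term is analytic in the parameters, because $\epsilon_+^{2}$ is an
analytic function of $\cos\epsilon_+$ with a simple zero at $1$. The second
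begins at fourth order with
\begin{equation}
\frac{b^{2}}{16}\,
\frac{\big[(\mathbf{s}+\mathbf{s}')\cdot(\mathbf{s}-\mathbf{s}')\big]^{2}}
{|\mathbf{s}-\mathbf{s}'|^{2}}. \label{obs}
\end{equation}
For $b\neq0$ this has no limit as $\mathbf{s}'\to\mathbf{s}\neq0$. It cannot
agree with a polynomial on the dense set of parameters for which the limiting
ratio of the angles is irrational. Equations (\ref{zeta1}) and (\ref{zeta2})
are thus incompatible, and (C) is proved. For parallel fields $\mathbf{s}$ and
$\mathbf{s}'$ are collinear and (\ref{obs}) is a polynomial, in agreement with
(A).

\bigskip

To summarize, the test of Hashimoto and Taylor for parallel fields can be
passed exactly by a non-Abelian Born-Infeld theory with second-order field
equations, and to any finite order by the rational Lagrangians (\ref{rat}). The
kernel in (\ref{U}) is produced by finitely many divisions and integrations,
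and the resulting fluctuation action is known in closed form from
(\ref{target}) and (\ref{Z}). The Lagrangian is not unique, since terms with
three commutators do not affect these fluctuations \cite{stt}. We do not claim
that it reproduces the string amplitudes, which need the derivative terms of
\cite{ks,jejjala}. Bilal \cite{bilal} argued that such terms must also be
included in computing the spectrum. Our results locate where they become
indispensable: parallel fields never require them, while oblique fields in four
directions require them at order $F^{6}$.

\begin{thebibliography}{99}

\bibitem{schrodinger} E. Schr\"{o}dinger, Proc. R. Soc. Lond. A \textbf{150},
465 (1935).

\bibitem{borninfeld} M. Born and L. Infeld, Proc. R. Soc. Lond. A
\textbf{144}, 425 (1934).

\bibitem{obregon} O. Obreg\'{o}n, \textit{Non-Abelian Born-Infeld theory
without the square root}, hep-th/0505121.

\bibitem{ht} A. Hashimoto and W. Taylor, Nucl. Phys. B \textbf{503}, 193
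(1997), hep-th/9703217.

\bibitem{acny} A. Abouelsaood, C. G. Callan, C. R. Nappi and S. A. Yost, Nucl.
Phys. B \textbf{280}, 599 (1987); M. Berkooz, M. R. Douglas and R. G. Leigh,
Nucl. Phys. B \textbf{480}, 265 (1996), hep-th/9606139.

\bibitem{bt} M. Bianchi and E. Trevigne, \textit{The open story of the magnetic
fluxes}, hep-th/0502147.

\bibitem{ym} P. van Baal, Commun. Math. Phys. \textbf{94}, 397 (1984);
J. Troost, Nucl. Phys. B \textbf{568}, 180 (2000), hep-th/9909187.

\bibitem{tseytlin} A. A. Tseytlin, Nucl. Phys. B \textbf{501}, 41 (1997),
hep-th/9701125.

\bibitem{dst} F. Denef, A. Sevrin and J. Troost, Nucl. Phys. B \textbf{581},
135 (2000), hep-th/0002180.

\bibitem{bain} P. Bain, \textit{On the non-abelian Born-Infeld action},
hep-th/9909154.

\bibitem{stt} A. Sevrin, J. Troost and W. Troost, Nucl. Phys. B \textbf{603},
389 (2001), hep-th/0101192.

\bibitem{ks} P. Koerber and A. Sevrin, JHEP \textbf{10}, 046 (2002),
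hep-th/0208044.

\bibitem{sw} A. Sevrin and A. Wijns, hep-th/0306260; see also S. Nagaoka,
hep-th/0307232.

\bibitem{jejjala} V. Jejjala, \textit{The non-Abelian D-brane effective action
from the Drinfeld associator}, arXiv:2612.39767.

\bibitem{gk} D. Gal'tsov and R. Kerner, Phys. Rev. Lett. \textbf{84}, 5955
(2000).

\bibitem{anderson} R. F. V. Anderson, \textit{The Weyl functional calculus},
J. Funct. Anal. \textbf{4}, 240 (1969).

\bibitem{aux} M. Ro\v{c}ek and A. A. Tseytlin, Phys. Rev. D \textbf{59}, 106001
(1999); P. Aschieri, D. Brace, B. Morariu and B. Zumino, Nucl. Phys. B
\textbf{574}, 551 (2000).

\bibitem{bilal} A. Bilal, Nucl. Phys. B \textbf{618}, 21 (2001),
hep-th/0106062.

\end{thebibliography}

\end{document}
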